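# Large deviations for connectable receivers by independent blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel, Keeler and Patterson proved two large deviation principles for the receivers that a transmitter can reach in a Poisson wireless network. We derive both, together with the asymptotics of the isolation probability, from three short lemmas. The only large deviation theorem we use is the finite-dimensional Gärtner–Ellis theorem. The argument needs less regularity of the fading and gives the second principle in a finer topology.

## 1. Introduction

The paper [5] proves two large deviation principles (LDPs). The first concerns the empirical measure of the sets of connectable receivers in a large box. The second concerns the receivers connectable to the origin as the connection threshold tends to zero.

The proofs in [5] are the only ones known to me. They pass through seventeen auxiliary statements. Both periodize the network and invoke the process-level LDP of Georgii and Zessin [4]. The first then uses the Eichelsbacher–Schmock theory of exponential approximation [2]. The second introduces an auxiliary field with an extra parameter, proves a Mogulskii-type theorem for it, contracts, and identifies the contracted rate function by constructing approximate minimizers.

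**What is new.** We give one proof of both theorems that needs none of these steps. Both rate functions are convex, so they are determined by Laplace functionals. The limiting Laplace functional is not known to be differentiable, but that of a network cut into independent blocks is, and this suffices. There are three ingredients:

- Lemma 1 turns an approximation with differentiable Laplace functionals into an LDP.
- Lemma 2 computes the Laplace transform of one large block.
- Lemma 3 bounds the effect of distant transmitters.

At no extra cost, the Lipschitz and differentiability assumptions on the fading are replaced by a continuity assumption, and the second LDP is strengthened from the weak topology to the τ-topology.

**Credit.** Truncating the interference, and counting the affected receivers conditionally on the transmitters, are ideas from [5]. Approximation by independent blocks was used for other spatial functionals by Seppäläinen and Yukich [7] and Schreiber and Yukich [6]. The randomly shifted blocks in Lemma 2 come from the classical Gibbs variational principle [3, Chapter 15]. The covering argument ending Lemma 1 is the one behind the Dawson–Gärtner theorem. We use no result of [5], [6] or [7].

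## 2. Model and results

Let $\Lambda_n=[-n/2,n/2]^d$. The transmitters $X$, receivers $Y$ and environment $Z$ are independent homogeneous Poisson processes on $\mathbb R^d$, with intensities $\lambda_T,\lambda_R,\lambda_E$. Transmitters have i.i.d. powers $P_x$. The fading is
$$F_{x,y}=\Phi(y-x,Z-x,U_{x,y}),$$
where the $U_{x,y}$ are independent and uniform on $[0,1]$. The measurable function $\Phi(v,\zeta,u)$ depends on $\zeta$ only within distance $s_{\rm env}(|v|)$ of the origin, for an increasing function $s_{\rm env}$.

Given a noise level $w>0$ and a threshold $t>0$, we say that $x$ *connects* to $y$ if
$$P_xF_{x,y}\ell(|x-y|)\ge t\,I(x,y),\qquad I(x,y)=w+\sum_{x'\in X\setminus\{x\}}P_{x'}F_{x',y}\ell(|x'-y|).\tag{1}$$
We assume:

- **(A1)** $\ell:[0,\infty)\to[0,\infty)$ is nonincreasing and $\int\ell(|x|)\,dx<\infty$.
- **(A2)** Powers and fadings are positive and bounded above, say $P_xF_{x,y}\le M$.
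- **(A3)** $\omega(r):=\sup_{v,\zeta,\,s>0}\mathbb P\big(s\le\Phi(v,\zeta,U)\le(1+r)s\big)\to0$ as $r\downarrow0$.

These follow from the hypotheses of [5]. There the distribution function of $1/\Phi(v,\zeta,U)$ is $N$-Lipschitz and equals $1$ beyond $s_{\max}$, so $\omega(r)\le Ns_{\max}r$. For i.i.d. fading, (A3) holds whenever $F$ has no atoms, since the distribution function of $\log F$ is then uniformly continuous.

As in [5], we encode the model as one marked Poisson process $V$, with law $\mathbb P$. A mark consists of a type, a power and a sequence of uniform variables. If $y$ is the $j$-th nearest receiver to $x$, with ties broken lexicographically, then $U_{x,y}$ is the $j$-th variable of $x$. Let $\mathcal P$ be the set of stationary laws of finite intensity on these marked configurations. For $Q\in\mathcal P$ put
$$h(Q)=\sup_{n\ge1}n^{-d}H(Q_{\Lambda_n}|\mathbb P_{\Lambda_n}),$$
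where $H$ is relative entropy and subscripts denote restriction.

Laws with $h(Q)<\infty$ are locally absolutely continuous with respect to $\mathbb P$. Under them, clipping powers and fadings to their almost sure bounds changes nothing. We therefore assume that these bounds hold for every configuration.

The *τ-topology* on the finite measures on a measurable space is generated by the maps $\mu\mapsto\mu(f)$, with $f$ bounded and measurable. The same maps generate the σ-algebra. Random measures $\xi_n$ satisfy the *LDP with speed $n^d$ and rate $J$* if, for every measurable $A$,
$$-\inf_{\operatorname{int}A}J\le\liminf_{n\to\infty} n^{-d}\log\mathbb P(\xi_n\in A)\le\limsup_{n\to\infty} n^{-d}\log\mathbb P(\xi_n\in A)\le-\inf_{\bar A}J.$$
The parameter $n$ may be real. A rate $J\ge0$ is *good* if its level sets are compact.

Let $Y^x$ be the finite set of receivers to which $x$ connects. On the space of finite subsets of $\mathbb R^d$, define the measures
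$$L_n=n^{-d}\sum_{x\in X\cap\Lambda_n}\delta_{Y^x-x},\qquad Q^*=\mathbb E_QL_1 .$$

**Theorem 1** ([5, Theorem 1]). *Suppose also that powers and fadings are bounded away from zero, say $P_xF_{x,y}\ge1/M$. Then $L_n$ satisfies the LDP in the τ-topology with speed $n^d$ and good rate*
$$\mathcal I(\mu)=\inf\{h(Q):Q\in\mathcal P,\ Q^*=\mu\}.$$

For the second theorem, let $\ell(r)=\min(1,r^{-\alpha})$ with $\alpha>d$. There is no environment, and the fadings are i.i.d. and at most $1/s_{\min}$. Now $V$, $\mathcal P$ and $h$ refer only to the transmitters marked with their powers.

Add a transmitter of power $1$ at the origin $o$, and let $Y^t$ be the set of receivers to which it connects. By (1), $t^{1/\alpha}Y^t$ lies in $D=\Lambda_{2(ws_{\min})^{-1/\alpha}}$. Averaging over the fadings, define for every configuration $V$
$$\Gamma(a,y)=\mathbb P\big(aF_{o,y}\ge I(o,y)\mid V\big).$$
For $u\in D\setminus\{o\}$ and $s\ge0$ put
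$$\gamma_u(Q)=\lambda_R\mathbb E_Q\Gamma(|u|^{-\alpha},o),\qquad \mathcal J_u(s)=\inf_{Q\in\mathcal P}\big[h(Q)+K(s|\gamma_u(Q))\big].$$
Here $K(s|r)=s\log(s/r)-s+r=\sup_\theta[\theta s-r(e^\theta-1)]$ is the specific relative entropy between Poisson processes of intensities $s$ and $r$.

**Theorem 2** ([5, Theorem 2 and Corollary 3]). *As $t\downarrow0$, the measures $t^{d/\alpha}\sum_{y\in Y^t}\delta_{t^{1/\alpha}y}$ on $D$ satisfy the LDP with speed $t^{-d/\alpha}$ in the τ-topology, hence also in the weak topology. The good rate is*
$$\mathcal J(\varphi)=\int_D\mathcal J_u(\dot\varphi(u))\,du$$
*if $\varphi$ has a density $\dot\varphi$, and $\infty$ otherwise. Moreover,*
$$\lim_{t\downarrow0}t^{d/\alpha}\log\mathbb P(Y^t=\emptyset)=-\int_D\inf_{Q\in\mathcal P}\big[h(Q)+\gamma_u(Q)\big]\,du.\tag{2}$$

**Normalization.** In [5], both the speed and the normalizing factor are $|D|t^{-d/\alpha}$. In that convention the rate is $|D|^{-1}\mathcal J(|D|\varphi)$, and the right side of (2) is divided by $|D|$. The arXiv text of [5] omits this constant. It is needed when $|D|\ne1$, because the unique zero of the rate must scale with the normalization.

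### Standard facts used

Besides textbook convex and real analysis, we use three facts.

1. **Gärtner–Ellis** [1, Theorem 2.3.6]. Let $\xi_n$ be random vectors in $\mathbb R^k$ with $n^{-d}\log\mathbb Ee^{\theta\cdot\xi_n}\to p(\theta)\in\mathbb R$ for all $\theta$. Then $\xi_n/n^d$ satisfies the LDP upper bound with the convex conjugate $p^*$ as rate. If $p$ is differentiable, it also satisfies the lower bound.
2. **The entropy inequality.** For probability measures $\nu$ and $\pi$, we have $\mathbb E_\nu g\le H(\nu|\pi)+\log\mathbb E_\pi e^g$, with equality when $d\nu\propto e^g\,d\pi$.
3. **Properties of $h$** (see [4, Proposition 2.6]). The function $h$ is convex, and by superadditivity its defining supremum is a limit. Its level sets are compact in the topology generated by the maps $Q\mapsto\mathbb E_Qg$, where $g$ depends only on $V$ in some cube $\Lambda$ and $|g|\le{\rm const}\,(1+V(\Lambda))$. Here $V(\Lambda)$ is the number of points in $\Lambda$.

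## 3. Three lemmas

Call a family of random variables $\Delta_n^b\ge0$ *negligible* if
$$\lim_{b\to\infty}\limsup_{n\to\infty}n^{-d}\log\mathbb Ee^{c\Delta_n^b}=0\qquad\text{for every }c>0.$$
Sums of negligible families are negligible, by Cauchy–Schwarz. A conditionally Poisson family $N_n^b$ whose conditional mean is at most a negligible $\Delta_n^b$ is negligible, since $\mathbb Ee^{cN_n^b}\le\mathbb Ee^{(e^c-1)\Delta_n^b}$.

### A criterion for the LDP

**Lemma 1.** *Let $J$ be a convex good rate for the τ-topology, and suppose that $p(f)=\sup_\mu[\mu(f)-J(\mu)]$ is finite for all bounded measurable $f$. Let $S_n$ and $S_n^b$ be random finite measures such that, for all such $f$:*

- *(a) $|S_n(f)-S_n^b(f)|\le\|f\|_\infty\Delta_n^b$, with $\Delta_n^b$ negligible;*
- *(b) $p_b(f)=\lim_nn^{-d}\log\mathbb Ee^{S_n^b(f)}$ exists in $\mathbb R$, and $p_b$ is differentiable on finite-dimensional subspaces;*
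- *(c) $p_b(f)\to p(f)$ as $b\to\infty$.*

*Then $n^{-d}\log\mathbb Ee^{S_n(f)}\to p(f)$, and $S_n/n^d$ satisfies the LDP with speed $n^d$ and rate $J$.*

*Proof.* Apply Hölder's inequality with exponent $r>1$ in both directions, and let $n\to\infty$ and then $b\to\infty$. By (a)–(c), all limit points of $n^{-d}\log\mathbb Ee^{S_n(f)}$ lie between $rp(f/r)$ and $p(rf)/r$. The finite convex function $s\mapsto p(sf)$ is continuous, so letting $r\downarrow1$ proves the first claim.

*Finite dimensions.* Fix $f=(f_1,\dots,f_k)$. Write $p(\theta)$ for $p(\theta\cdot f)$, and likewise for $p_b$. The function $J_f(x)=\inf\{J(\mu):\mu(f)=x\}$ is convex, has compact level sets, and has conjugate $p$. Hence $J_f=p^*$, and Gärtner–Ellis gives the upper bound for $S_n(f)/n^d$ with rate $J_f$.

For the lower bound, fix $x$ with $J_f(x)<\infty$, and fix $\delta>0$. The convex functions $p_b$ converge uniformly on the ball $|\theta|\le(J_f(x)+1)/\delta$. On this ball, as $b\to\infty$,
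$$\psi_b(\theta):=\theta\cdot x-p_b(\theta)-\delta|\theta|\le J_f(x)-\delta|\theta|+o(1).$$
For large $b$, the function $\psi_b$ is thus negative on the boundary. It vanishes at $0$, so it has an interior maximizer $\theta_b$. Put $x_b=\nabla p_b(\theta_b)$. The first-order condition gives $|x-x_b|\le\delta$ and $\theta_b\cdot(x-x_b)=\delta|\theta_b|$. Therefore
$$p_b^*(x_b)=\theta_b\cdot x_b-p_b(\theta_b)=\psi_b(\theta_b)\le J_f(x)+o(1).$$
By (b) and Gärtner–Ellis,
$$\liminf_nn^{-d}\log\mathbb P\big(|S_n^b(f)/n^d-x|<2\delta\big)\ge-J_f(x)-o(1).$$
By (a) and Markov's inequality, $\limsup_nn^{-d}\log\mathbb P(|S_n(f)-S_n^b(f)|\ge\delta n^d)\to-\infty$ as $b\to\infty$. Hence
$$\liminf_nn^{-d}\log\mathbb P\big(|S_n(f)/n^d-x|<3\delta\big)\ge-J_f(x).$$

*The τ-topology.* The lower bound follows because the sets $\{\nu:|\nu(f)-\mu(f)|<\delta\}$ form a neighbourhood base at $\mu$, and $J_f(\mu(f))\le J(\mu)$.

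For the upper bound, let $c<\inf_{\bar A}J$. Cover the compact set $\{J\le c\}$ by finitely many basic open sets disjoint from $\bar A$. Their union has the form $\{\mu:\mu(f)\in O\}$ for a single vector $f$ and an open set $O$. Since $J_f\ge c$ off $O$, the finite-dimensional upper bound gives $\limsup_nn^{-d}\log\mathbb P(S_n/n^d\in A)\le-c$. ∎

### One large block

An *additive functional* assigns to each configuration $V$, measurably and compatibly with translations, a locally finite signed measure $G$ on $\mathbb R^d$. We require that, for some constant $\kappa$,
$$|G(A)|\le\kappa(|A|+V(A))\qquad\text{for bounded Borel }A.$$
For $Q\in\mathcal P$, stationarity gives $\mathbb E_QG(A)=|A|\,\bar G(Q)$ for a number $\bar G(Q)$.

Let $\rho_b$ be increasing positive integers, indexed by large integers $b$, and put $m=b\rho_b$. Tile $\mathbb R^d$ by the *cells* $z+C$, where $z\in m\mathbb Z^d$ and $C=[-m/2,m/2)^d$. The *core* of $z+C$ is $z+C'$, where $C'=\Lambda_{m-2\rho_b}$. Since $|C'|/|C|=(1-2/b)^d\to1$, the part of $\Lambda_n$ not covered by cores of cells contained in $\Lambda_n$ has negligible volume.

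**Lemma 2.** *Let $G$ and $G^b$ be additive functionals with a common $\kappa$. Suppose that:*

- *(i) $G^b(A)$ depends only on $V$ at distance less than $\rho_b$ from $A$;*
- *(ii) $G^b(\Lambda_1)\to G(\Lambda_1)$ for every configuration;*
- *(iii) $|G^b(\Lambda_n)-G^{b'}(\Lambda_n)|\le\Delta_n^b$ for all $b'\ge b$, with $\Delta_n^b$ negligible.*

*Then $\bar G$ is continuous on each level set of $h$, and*
$$\lim_{b\to\infty}m^{-d}\log\mathbb Ee^{G^b(C')}=\Pi(G):=\sup_{Q\in\mathcal P}[\bar G(Q)-h(Q)]<\infty.$$

*Proof.* Fix $\eta\in(0,1/2)$. Below, $o(1)$ refers to $b\to\infty$ with $\eta$ fixed.

Let $\nu$ be a law on configurations in a cube $\Lambda$, and let $A\subset\Lambda$. Since $V(A)$ is Poisson under $\mathbb P$, the entropy inequality for $\kappa V(A)/\eta$ gives
$$\kappa\big(|A|+\mathbb E_\nu V(A)\big)\le\eta H(\nu|\mathbb P_\Lambda)+c_\eta|A|,\tag{3}$$
with $c_\eta$ independent of $\nu$, $\Lambda$ and $A$. In particular $|\bar G|\le\eta h+c_\eta$. As $\eta$ is arbitrary, the convex function $s\mapsto\Pi(sG)$ is finite, hence continuous.

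For $b'\ge b$, the entropy inequality on $\Lambda_{n+2\rho_{b'}}$ gives
$$n^d|\bar G^b(Q)-\bar G^{b'}(Q)|\le\eta(n+2\rho_{b'})^dh(Q)+\eta\log\mathbb Ee^{\Delta_n^b/\eta}.$$
Divide by $n^d$ and let $n\to\infty$. Then let $b'\to\infty$, using (ii) and dominated convergence. We obtain, uniformly in $Q$,
$$|\bar G^b(Q)-\bar G(Q)|\le\eta h(Q)+o(1).\tag{4}$$
So the continuous functions $\bar G^b$ converge to $\bar G$ uniformly on level sets of $h$. This proves the first claim.

*Lower bound.* If $h(Q)<\infty$, the entropy inequality on $C$ gives
$$m^{-d}\log\mathbb Ee^{G^b(C')}\ge(1-2/b)^d\,\bar G^b(Q)-h(Q)\longrightarrow\bar G(Q)-h(Q).$$

*Upper bound.* Let $d\nu\propto e^{G^b(C')}d\mathbb P_C$, and put $H_b=m^{-d}H(\nu|\mathbb P_C)<\infty$. Fill the cells independently according to $\nu$, then translate by an independent uniform vector in $C$. The resulting law $Q_b$ is stationary, and it has finite intensity by (3).

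Any translate of $\Lambda_n$ meets at most $(n/m+2)^d$ cells. Relative entropy is convex, additive over products, and decreases under restriction. Hence $H((Q_b)_{\Lambda_n}|\mathbb P_{\Lambda_n})\le(n+2m)^dH_b$, and so $h(Q_b)\le H_b$.

By periodicity, $m^d\bar G^b(Q_b)$ is the expectation of $G^b(C)$ before the translation. Applying (3) with $A=C\setminus C'$, and then (4), we get
$$m^{-d}\mathbb E_\nu G^b(C')\le\bar G^b(Q_b)+\eta H_b+o(1)\le\bar G(Q_b)+2\eta H_b+o(1).$$
The equality case of the entropy inequality now yields
$$m^{-d}\log\mathbb Ee^{G^b(C')}\le\bar G(Q_b)-(1-2\eta)H_b+o(1)\le(1-2\eta)\,\Pi\Big(\frac G{1-2\eta}\Big)+o(1).$$
Let $b\to\infty$ and then $\eta\downarrow0$. ∎

### Distant transmitters

Define $I^b(x,y)$ by keeping only the terms with $|x'-y|\le b$ in (1). Say that $x$ *$b$-connects* to $y$ if the inequality in (1) holds with $I^b$ in place of $I$. Call $(x,y)$ a *false link* if $x$ $b$-connects to $y$ but does not connect to it. Put
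$$T_b(y)=\sum_{x\in X:\,|x-y|>b}\ell(|x-y|),\qquad e_b(y)=\omega(MT_b(y)/w).$$
We have $I^b\le I\le(1+MT_b(y)/w)I^b$, and neither interference involves $U_{x,y}$. Given all the other variables, a false link therefore confines $F_{x,y}$ to an interval $[s,(1+MT_b(y)/w)s]$. Thus
$$\mathbb P\big((x,y)\text{ is false}\mid\text{everything except }U_{x,y}\big)\le e_b(y).\tag{5}$$

**Lemma 3.** *The family $\int_{\Lambda_n}e_b(y)\,dy$ is negligible.*

*Proof.* Let $\delta_b=\int_{|x|>b}\ell(|x|)\,dx$, which tends to $0$. We can write $\int_{\Lambda_n}T_b=\sum_{x\in X}g(x)$, with $0\le g\le\delta_b$ and $\int g=\delta_bn^d$. Hence
$$\log\mathbb Ee^{c\int_{\Lambda_n}T_b}=\lambda_T\int(e^{cg}-1)\le\lambda_Tce^{c\delta_b}\delta_bn^d,$$
so $\int_{\Lambda_n}T_b$ is negligible. To finish, use $\omega(r)\le\omega(\eta)+r/\eta$ and let $\eta\downarrow0$ last. ∎

## 4. Proof of Theorem 1

**Truncation.** Choose $r_0$ such that $M\ell(r)<tw$ for $r>r_0$, and let $b\ge r_0$. Let $Y^{x,b}$ be the set of receivers to which $x$ $b$-connects. It lies within distance $r_0$ of $x$. It is determined by $V$ at distance less than $\rho_b:=\lfloor3b+s_{\rm env}(b)\rfloor+1$ from $x$. As $b\to\infty$, the finite sets $Y^{x,b}$ decrease to $Y^x$, so they eventually equal it.

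We claim that
$$N_n^b=\#\{x\in X\cap\Lambda_n:Y^{x,b}\ne Y^x\}$$
is negligible. Call $x$ a *candidate* for $y$ if $M\ell(|x-y|)\ge tw$. Only candidates can $b$-connect to $y$, and each contributes at least $tw/M^2$ to the truncated interference of every other. If $y$ has $j$ candidates and one of them $b$-connects to it, then $M\ell(0)\ge(j-1)t^2w/M^2$. So $j$ is at most a constant $j_0$, independent of $b$.

Consequently, a receiver has at most $j_0$ false links. Now condition on $X$, the powers and $Z$. By (5), a receiver at $y$ has a false link with probability at most $j_0e_b(y)$, independently of the other receivers. The number of such receivers in $\Lambda_{n+2r_0}$ is therefore conditionally Poisson, with mean at most $\lambda_Rj_0\int_{\Lambda_{n+2r_0}}e_b$. It is negligible by Lemma 3. Since $N_n^b$ is at most $j_0$ times this number, the claim follows.

**The rate.** For bounded measurable $f$, set
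$$G(A)=\sum_{x\in X\cap A}f(Y^x-x),\qquad G^b(A)=\sum_{x\in X\cap A}f(Y^{x,b}-x).$$
Lemma 2 applies with $\Delta_n^b=2\|f\|_\infty N_n^b$, and $\bar G(Q)=Q^*(f)$. So the affine map $Q\mapsto Q^*$ is τ-continuous on the compact level sets of $h$. It follows that $\mathcal I$ is convex and good. Its conjugate is
$$\sup_\mu[\mu(f)-\mathcal I(\mu)]=\sup_Q[Q^*(f)-h(Q)]=\Pi(G).$$

**The criterion.** Let $S_n=n^dL_n$. Let $S_n^b$ be the sum of $\delta_{Y^{x,b}-x}$ over the transmitters in the cores of the cells contained in $\Lambda_n$. We check the conditions of Lemma 1.

(a) Take $\Delta_n^b$ to be $2N_n^b$ plus the number of omitted transmitters in $\Lambda_n$. The latter is Poisson with negligible mean.

(b) The cells give $(1+o(1))(n/m)^d$ i.i.d. contributions as $n\to\infty$, so $p_b(f)=m^{-d}\log\mathbb Ee^{G^b(C')}$. This is finite and smooth on finite-dimensional subspaces, because $G^b$ is linear in $f$ and $X(C')$ has all exponential moments.

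(c) This is the limit in Lemma 2.

Lemma 1 now gives Theorem 1. ∎

## 5. Proof of Theorem 2

Put $n=t^{-1/\alpha}$ and $\rho_b=b+1$. Define $\Gamma^b$ like $\Gamma$, with $I^b$ in place of $I$. Then $\Gamma^b\downarrow\Gamma$ for every configuration. The argument for (5) gives, for $a,r>0$,
$$0\le\Gamma^b(a,y)-\Gamma(a,y)\le e_b(y),\qquad0\le\Gamma^b((1+r)a,y)-\Gamma^b(a,y)\le\omega(r).\tag{6}$$

Let $G_u^b(A)=\lambda_R\int_A\Gamma^b(|u|^{-\alpha},y)\,dy$. By (6) and Lemma 3, Lemma 2 applies to every constant multiple of $G_u^b$. Hence $\gamma_u$ is continuous on level sets of $h$, and
$$\pi_u^b(\theta):=m^{-d}\log\mathbb Ee^{(e^\theta-1)G_u^b(C')}\ \longrightarrow\ \pi_u(\theta):=\sup_Q\big[(e^\theta-1)\gamma_u(Q)-h(Q)\big].\tag{7}$$
The function $\pi_u^b(\theta)$ is continuous in $u\ne o$ and smooth in $\theta$. It vanishes at $\theta=0$, and its derivative lies in $[0,\lambda_Re^\theta]$.

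**The rate.** The function $K$ is jointly convex and lower semicontinuous. The map $\gamma_u$ is affine, and continuous on the compact level sets of $h$. So $\mathcal J_u$ is convex and lower semicontinuous.

Since $\sup_{s\ge0}[\theta s-K(s|r)]=r(e^\theta-1)$, exchanging two suprema shows that the conjugate of $\mathcal J_u$ is $\pi_u$. Thus
$$\mathcal J_u(s)=\sup_{\theta\text{ rational}}[\theta s-\pi_u(\theta)],$$
which also shows joint measurability in $(u,s)$. For bounded measurable $f$ we get
$$\sup_\varphi[\varphi(f)-\mathcal J(\varphi)]=\int_D\pi_u(f(u))\,du=:p(f).\tag{8}$$
Indeed, "$\le$" holds pointwise in $u$. Equality is attained when $\dot\varphi(u)$ is the right derivative of $\pi_u$ at $f(u)$, which is a bounded, nonnegative, measurable density.

Regard a level set of $\mathcal J$ as a subset of $L^1(D)$. It is convex, and norm-closed by Fatou's lemma, so it is weakly closed. It is uniformly integrable, because $\mathcal J_u(s)\ge\theta s-\lambda_R(e^\theta-1)$ for all $\theta>0$. By the Dunford–Pettis theorem it is weakly compact, that is, τ-compact. So $\mathcal J$ is convex and good.

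**The criterion.** Let $S_n=\sum_{y\in Y^t}\delta_{y/n}$. Let $S_n^b$ be the sum of $\delta_{y/n}$ over those receivers in the cores to which $o$ $b$-connects. Both measures live on $D$. We check the conditions of Lemma 1.

(a) The two sums differ only through receivers in $nD$ that lie outside the cores or have a false link with $o$. Given $V$, their number is Poisson. By (5), its mean is at most $\lambda_R\big(|nD\setminus\text{cores}|+\int_{nD}e_b\big)$, which is negligible.

(b) Extend $f$ by $0$ outside $D$, and put $a_n(y)=t^{-1}\ell(|y|)=\min(n^\alpha,|y/n|^{-\alpha})$. Integrating out the Poisson receivers and using the independence of the cells gives
$$\mathbb Ee^{S_n^b(f)}=\prod_{z\in m\mathbb Z^d}\mathbb Ee^{W_{n,z}},\qquad W_{n,z}=\lambda_R\int_{C'}\big(e^{f((z+y)/n)}-1\big)\Gamma^b(a_n(z+y),y)\,dy.$$
If $z(v)$ denotes the centre of the cell containing $v$, this reads
$$n^{-d}\log\mathbb Ee^{S_n^b(f)}=\int_{\mathbb R^d}m^{-d}\log\mathbb Ee^{W_{n,z(nu)}}\,du.$$
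For fixed $b$ and $n\ge1$, the integrand is uniformly bounded and vanishes outside a fixed bounded set.

Let $u\ne o$ be a Lebesgue point of $f$. The points $(z(nu)+y)/n$, $y\in C'$, fill a cube of volume $|C'|n^{-d}$ within distance $m\sqrt d/n$ of $u$. By the Lebesgue point property and the second bound in (6),
$$W_{n,z(nu)}\to(e^{f(u)}-1)\,G_u^b(C')$$
uniformly over configurations. Dominated convergence gives $p_b(f)=\int_D\pi_u^b(f(u))\,du$. This is differentiable on finite-dimensional subspaces, by the derivative bound following (7).

(c) This follows from (7), (8) and dominated convergence.

Lemma 1 gives the LDP, and also $n^{-d}\log\mathbb Ee^{S_n(f)}\to p(f)$.

**Isolation.** Let $W=\mathbb E[\#Y^t\mid V]$, so that $\mathbb P(Y^t=\emptyset)=\mathbb Ee^{-W}$. For $c>0$ put $\sigma=1-e^{-c}$. Then $\mathbb Ee^{S_n(-c)}=\mathbb Ee^{-\sigma W}$, and Jensen's inequality gives
$$(\mathbb Ee^{-\sigma W})^{1/\sigma}\le\mathbb Ee^{-W}\le\mathbb Ee^{-\sigma W}.$$
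So all limit points of $n^{-d}\log\mathbb P(Y^t=\emptyset)$ lie between $p(-c)/\sigma$ and $p(-c)$. Finally, $\mathcal J_u(0)=\inf_Q[h(Q)+\gamma_u(Q)]$, and $|\pi_u(-c)+\mathcal J_u(0)|\le\lambda_Re^{-c}$ by (7). Letting $c\to\infty$ proves (2). ∎

## References

1. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
2. P. Eichelsbacher and U. Schmock, Exponential approximations in completely regular topological spaces and extensions of Sanov's theorem, *Stochastic Process. Appl.* 77 (1998), 233–251.
3. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.
4. H.-O. Georgii and H. Zessin, Large deviations and the maximum entropy principle for marked point random fields, *Probab. Theory Related Fields* 96 (1993), 177–204.
5. C. Hirsch, B. Jahnel, P. Keeler and R. I. A. Patterson, Large deviation principles for connectable receivers in wireless networks, *Adv. in Appl. Probab.* 48 (2016), 1061–1094. Numbering and comparisons here refer to arXiv:1506.00576.
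6. T. Schreiber and J. E. Yukich, Large deviations for functionals of spatial point processes with applications to random packing and spatial graphs, *Stochastic Process. Appl.* 115 (2005), 1332–1356.
7. T. Seppäläinen and J. E. Yukich, Large deviation principles for Euclidean functionals and other nearly additive processes, *Probab. Theory Related Fields* 120 (2001), 309–345.
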